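\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\AI}{\operatorname{AInn}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{property}[theo]{Property}
\newtheorem{remark}[theo]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}\ }{\hfill$\square$\vspace{3mm}}

\title{A short proof of the homogeneity of the pure state space of a
separable $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
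\maketitle

\begin{abstract}
Kishimoto, Ozawa, and Sakai showed that the asymptotically inner
automorphisms of a separable $C^*$-algebra act transitively on the pure
states whose GNS representations have a given kernel. We reprove this
from textbook results, using an ultraproduct of irreducible
representations in place of their amenability argument.

\hfill Mathematics Subject Classification: 46L40, 46L30
\end{abstract}

\section{Introduction}

For a $C^*$-algebra $A$, write $\U(A)$ for its unitary group, taken in
$A+\C1$ when $A$ has no unit, and put $\Ad u(a)=uau^*$. The group
$\AI(A)$ of {\em asymptotically inner} automorphisms consists of the
automorphisms that are pointwise norm limits of $\Ad u_t$, as
$t\to\infty$, for a norm-continuous path $(u_t)_{t\geq0}$ in $\U(A)$.
Powers \cite{Pow} proved that any two pure states of a UHF algebra are
conjugate by an automorphism. Bratteli \cite{Br} treated AF algebras,
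and Futamura, Kataoka, and Kishimoto \cite{FKK} a wide class of nuclear
algebras. The general result is due to Kishimoto, Ozawa, and Sakai
\cite{KOS}. Here $\pi_\om$ is the GNS representation of a state $\om$.

\begin{theo}\label{T}
Any two pure states $\om_1,\om_2$ of a separable $C^*$-algebra $A$ with
$\ker\pi_{\om_1}=\ker\pi_{\om_2}$ satisfy $\om_1\alpha=\om_2$ for some
$\alpha\in\AI(A)$.
\end{theo}

The main task is to move a vector to another one, inducing nearly the
same state, along a path of almost central unitaries. In \cite{KOS} this
is done with an approximate diagonal. Its construction uses Haagerup's
invariant mean for injective von Neumann algebras \cite{Haa0}, the normal
extension of bilinear forms, and the non-commutative Grothendieck
inequality \cite{Haa1}. Its application needs a perturbation lemma for
Gram matrices, an auxiliary third vector, and a separate case for
representations whose image contains the compact operators. We shall need
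none of these. See \S5.6 of \cite{Fa} for a textbook account of the
theorem and \cite{MS} for an equivariant version modelled on
\cite{KOS}. A proof in Lean is reported in \S9.4.4 of \cite{Xie}; we have
not seen it.

It is enough to treat unital $A$. Indeed, if $A$ is non-unital, $\om_i$
extends to a pure state of $A+\C1$ whose GNS kernel is
$\{b\mid bA\subset\ker\pi_{\om_i}\}$, so the two kernels still agree, and
every element of $\AI(A+\C1)$ restricts to an element of $\AI(A)$. From
now on all algebras and representations are unital, and $A$ is separable.

Fix a dense sequence $(a_j)_{j\geq1}$ in the unit ball of $A$. The metric
$$
d(\varphi,\psi)=\sum_{j}2^{-j}|\varphi(a_j)-\psi(a_j)|
$$
gives the weak$^*$ topology on the states of $A$. A unit vector $\xi$ in
a representation $\pi$ defines the state
$\om_\xi=\ip{\pi(\cdot)\xi}{\xi}$. For a finite set $\F\subset A$ and
$\eps>0$, let $\U(\F,\eps)$ be the set of endpoints $u_1$ of continuous
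paths $(u_t)_{t\in[0,1]}$ in $\U(A)$ with $u_0=1$ and
$$
\|[u_t,a]\|<\eps,\qquad a\in\F,\ t\in[0,1].
$$

Our proof has three steps. The first is that the theorem follows from the
next property of $A$, which is essentially 2.6 of \cite{FKK}.

\begin{property}\label{A}
To each finite subset $\F$ of the unit ball of $A$ and each $\eps>0$
there corresponds $\delta=\delta(\F,\eps)>0$ such that, whenever
$\xi,\eta$ are unit vectors in an irreducible representation $\pi$ of $A$
and $d(\om_\xi,\om_\eta)<\delta$, some $u\in\U(\F,\eps)$ satisfies
$\pi(u)\xi=\eta$.
\end{property}

The second is that $A$ has Property \ref{A} as soon as the algebra
$B=\ell^\infty(\N,A)$ of bounded sequences has the following one.

\begin{property}\label{B}
Suppose that $\rho$ is an irreducible representation of $B$ on $\K$, that
$\F\subset B$ is finite, and that $T=T^*\in\B(\K)$ commutes with
$\rho(\F)$. Then, for every $\eps>0$, $T$ lies in the strong closure of
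$$
\{\rho(h)\mid h=h^*\in B,\ \|h\|\leq\|T\|,\
\|[h,a]\|<\eps\mbox{ for all }a\in\F\}.
$$
\end{property}

The third is that every $C^*$-algebra has Property \ref{B}, by a few lines
of convexity. The point of the second step is that, in an ultraproduct,
nearly equal states become equal. The two vectors are then related by an
operator commuting {\em exactly} with $A$, and only this one operator has
to be approximated by almost central elements.

The first step is the intertwining argument of 2.5 and 2.8 of \cite{FKK},
also used in \cite{KOS}. The closing correction by a small unitary in the
second step is noted after 2.9 of \cite{FKK}. The irreducibility of
ultraproducts is known (see \cite{GH} and 1.2 of \cite{Fa1}), as is the
fact that vectors inducing the same state are approximately related by a
unitary of the commutant. The convexity argument is the one that produces
quasi-central approximate units \cite{Arv,AP}, and it also appears in
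section 4 of \cite{KOS}. What we believe to be new is their combination
into a direct proof of Property \ref{A}.

Besides the Hahn--Banach theorem and its standard consequences (the
theorems of Goldstine, Mazur, and Milman), we use three facts, all found
in \cite{Ped}.
\begin{itemize}
\item {\em Kadison's transitivity.} If $\pi$ is an irreducible
representation of $A$ and $S$ is a self-adjoint operator on a
finite-dimensional subspace $E$ of its Hilbert space, there is
$k=k^*\in A$ with $\pi(k)|E=S$ and $\|k\|\leq\|S\|$.
\item {\em The Russo--Dye theorem.} The unit ball of a unital
$C^*$-algebra is the norm-closed convex hull of its unitaries.
\item {\em The bidual.} A representation $\rho$ of $B$ extends to a normal
representation of the von Neumann algebra $B^{**}$, which maps $zB^{**}$
isomorphically onto $\rho(B)''$ for some central projection $z$.
\end{itemize}
The three steps occupy sections 2, 3, and 4, and each is proved in full.

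\section{Homogeneity}

\begin{theo}\label{C}
The conclusion of Theorem \ref{T} holds whenever $A$ has Property
\ref{A}, and the implementing path can be taken to start at $1$.
\end{theo}

We begin with two standard lemmas.

\begin{lem}\label{K}
For unit vectors $\xi,\eta$ in an irreducible representation $\pi$ of $A$
there is $k=k^*\in A$ with $\pi(e^{ik})\xi=\eta$ and
$\|k\|\leq2\|\xi-\eta\|$.
\end{lem}
\begin{pf}
On the span $E$ of $\xi$ and $\eta$ choose a unitary $W$ with
$W\xi=\eta$, of determinant $1$ if $\dim E=2$. Its eigenvalues lie in
$\{e^{i\theta},e^{-i\theta}\}$ for some $\theta\in[0,\pi]$. Hence
$W=e^{iS}$ with $S=S^*$ and
$$
\|S\|=\theta\leq2|1-e^{i\theta}|=2\|(1-W)\xi\|=2\|\xi-\eta\|.
$$
Apply Kadison's transitivity to $S$.
\end{pf}

In particular we may take $\delta(\emptyset,\eps)=\infty$ in Property
\ref{A}.

\begin{lem}\label{D}
Assume Property \ref{A}. Let $\varphi,\psi$ be pure states with
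$\ker\pi_\varphi=\ker\pi_\psi$ and $d(\varphi,\psi)<\delta(\F,\eps)$.
Then for every $\delta'>0$ there is $u\in\U(\F,\eps)$ with
$d(\varphi\Ad u,\psi)<\delta'$.
\end{lem}
\begin{pf}
Let $\pi=\pi_\varphi$, with GNS vector $\Omega$. Since $\psi$ factors
through a state of $\pi(A)$, we have $\psi(a)\leq\sup_\xi\om_\xi(a)$ for
$a=a^*\in A$, where $\xi$ runs over the unit vectors of $\pi$. By
Hahn--Banach, $\psi$ lies in the weak$^*$-closed convex hull of the
$\om_\xi$. Being pure, it is an extreme point of this compact set, so by
Milman's theorem it lies in the closure of the $\om_\xi$. Choose $\xi$
with $d(\om_\xi,\psi)<\delta'$ and $d(\om_\xi,\varphi)<\delta(\F,\eps)$.
Property \ref{A} gives $u\in\U(\F,\eps)$ with $\pi(u)\xi=\Omega$, and
then $\varphi\Ad u=\om_\xi$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{C}]
We construct unitaries $w_1,w_2,\ldots$ in $A$, starting from
$w_1=w_2=1$. Once $w_n$ is chosen, put
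$$
\varphi_n=\begin{cases}\om_1\Ad w_n,& n\mbox{ odd},\\
\om_2\Ad w_n,& n\mbox{ even},\end{cases}
\qquad
\F_n=\{a_j,\ w_n^*a_jw_n\mid 1\leq j<n\}.
$$
The $\varphi_n$ are pure and all have the same GNS kernel. Note that
$\F_1=\emptyset$. Set $\delta_1=\infty$, and
$\delta_n=\min\{1/n,\delta(\F_n,2^{-n})\}$ for $n\geq2$. We arrange that
\begin{equation}\label{close}
d(\varphi_n,\varphi_{n+1})<\delta_n,
\end{equation}
which is trivial for $n=1$. Suppose that $w_1,\ldots,w_{n+1}$ are chosen
and (\ref{close}) holds for $n$. Then $\delta_{n+1}$ is already defined,
and Lemma \ref{D} gives $u_n\in\U(\F_n,2^{-n})$ with
$d(\varphi_n\Ad u_n,\varphi_{n+1})<\delta_{n+1}$. Put $w_{n+2}=w_nu_n$.
As $\varphi_{n+2}=\varphi_n\Ad u_n$, (\ref{close}) holds for $n+1$.

Let $(u_{n,s})_{s\in[0,1]}$ be a path from $1$ to $u_n$ as in the
definition of $\U(\F_n,2^{-n})$. Then $y_{n,s}=w_nu_{n,s}$ runs from
$w_n$ to $w_{n+2}$, and for $j<n$,
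\begin{align*}
\|\Ad y_{n,s}(a_j)-\Ad w_n(a_j)\|&=\|[u_{n,s},a_j]\|<2^{-n},\\
\|\Ad y_{n,s}^*(a_j)-\Ad w_n^*(a_j)\|&=\|[u_{n,s},w_n^*a_jw_n]\|<2^{-n}.
\end{align*}
Join the paths with $n$ odd into one path $(p_t)_{t\geq0}$, and those
with $n$ even into $(q_t)_{t\geq0}$; both start at $1$. The bounds above
are summable, so each of $\Ad p_t$, $\Ad p_t^*$, $\Ad q_t$, $\Ad q_t^*$
converges on every $a_j$, and hence pointwise on $A$, to an endomorphism.

Pointwise limits of isometries respect composition. Therefore
$\beta=\lim\Ad p_t$ and $\gamma=\lim\Ad q_t$ are automorphisms, with
inverses $\lim\Ad p_t^*$ and $\lim\Ad q_t^*$, and
$\alpha=\beta\gamma^{-1}=\lim\Ad(p_tq_t^*)$ belongs to $\AI(A)$. Since
$\delta_n\to0$, (\ref{close}) yields
$$
\om_1\beta=\lim_m\varphi_{2m-1}=\lim_m\varphi_{2m}=\om_2\gamma,
$$
that is, $\om_1\alpha=\om_2$.
\end{pf}

\section{From \ref{B} to \ref{A}}

\begin{theo}\label{U}
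If $B=\ell^\infty(\N,A)$ has Property \ref{B}, then $A$ has Property
\ref{A}.
\end{theo}
\begin{pf}
Suppose that no $\delta$ works for some $(\F,\eps)$. Then there are
irreducible representations $\pi_n$ of $A$ on $\Hil_n$ and unit vectors
$\xi_n,\eta_n\in\Hil_n$ such that $d(\om_{\xi_n},\om_{\eta_n})\to0$ and
\begin{equation}\label{bad}
\pi_n(u)\xi_n\neq\eta_n\qquad\mbox{for all }n
\mbox{ and all }u\in\U(\F,\eps).
\end{equation}

Fix a free ultrafilter on $\N$ and let $\K$ be the ultraproduct of the
$\Hil_n$. This is the Hilbert space of bounded sequences $(\zeta_n)$,
$\zeta_n\in\Hil_n$, modulo null vectors, with the inner product
$\lim\ip{\zeta_n}{\zeta_n'}$ taken along the ultrafilter. Let $B$ act on
$\K$ by
$$
\rho((b_n))(\zeta_n)=(\pi_n(b_n)\zeta_n).
$$
Every unit vector of $\K$ is represented by a sequence of unit vectors.
By Lemma \ref{K}, applied in each coordinate, $\U(B)$ acts transitively
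on the unit sphere of $\K$. Thus $\rho$ is irreducible.

Regard $A$ as the constant sequences in $B$, and put $\M=\rho(A)'$. The
unit vectors $\xi=(\xi_n)$ and $\eta=(\eta_n)$ induce the same state on
$A$. So the map $\rho(a)\xi\mapsto\rho(a)\eta$, $a\in A$, is isometric,
and extending it by zero on $(\rho(A)\xi)^\perp$ gives a partial isometry
$V\in\M$ with $\ip{V\xi}{\eta}=1$. By the Russo--Dye theorem there are
unitaries $W\in\M$ with $\operatorname{Re}\ip{W\xi}{\eta}$ arbitrarily
close to $1$; choose one with $\|W\xi-\eta\|<\eps/8$. As $\M$ is a von
Neumann algebra, $W=e^{iT}$ for some $T=T^*\in\M$.

Now apply Property \ref{B} to $T$. The exponential is strongly continuous
on bounded sets, so we obtain a self-adjoint $h=(h_n)\in B$ with
$$
\|\rho(e^{ih})\xi-\eta\|<\eps/8,\qquad \|[h,a]\|<\eps/2,\quad a\in\F.
$$
Fix an $n$ with $\|\pi_n(e^{ih_n})\xi_n-\eta_n\|<\eps/8$. Lemma \ref{K}
gives $k=k^*\in A$ with $\|k\|<\eps/4$ and
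$\pi_n(e^{ik}e^{ih_n})\xi_n=\eta_n$. Put $u_t=e^{itk}e^{ith_n}$. For
self-adjoint $y$ one has $\|[e^{iy},a]\|\leq\|[y,a]\|$, as is seen by
differentiating $s\mapsto e^{isy}ae^{-isy}$. Hence, for $a\in\F$ and
$t\in[0,1]$,
$$
\|[u_t,a]\|\leq\|[k,a]\|+\|[h_n,a]\|\leq2\|k\|+\|[h,a]\|<\eps.
$$
Thus $u_1\in\U(\F,\eps)$ and $\pi_n(u_1)\xi_n=\eta_n$, contradicting
(\ref{bad}).
\end{pf}

\begin{rem}
The number $\delta$ does not depend on either state, whereas the
neighbourhood in 1.2 of \cite{KOS} depends on one of them. Moreover, the
proof is unchanged if $\pi_n$ is an irreducible representation of an
algebra $B_n$ containing $A$ unitally and $B=\prod_nB_n$; the path then
lies in $\U(B_n)$. In view of Theorem \ref{L} below, one $\delta$
therefore serves for all algebras containing $A$ unitally, as in the
stronger Property 2.9 of \cite{FKK}.
\end{rem}

\section{Property \ref{B} always holds}

\begin{theo}\label{L}
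Property \ref{B} is satisfied by every unital $C^*$-algebra $B$.
\end{theo}
\begin{pf}
Let $\rho,\F,T,\eps$ be given. Extend $\rho$ normally to $B^{**}$, and
let $z$ be a central projection such that $\rho$ maps $zB^{**}$
isomorphically onto $\rho(B)''=\B(\K)$. Let $x\in zB^{**}$ be the
preimage of $T$, so that $x=x^*$ and $\|x\|=\|T\|$. For $a\in\F$ the
commutator $[x,a]$ lies in $zB^{**}$ and is mapped to $[T,\rho(a)]=0$.
Hence $[x,a]=0$.

By Goldstine's theorem, after taking real parts, $x$ is the weak$^*$
limit of a net of self-adjoint $h_\lambda\in B$ with
$\|h_\lambda\|\leq\|T\|$. Then $[h_\lambda,a]\to0$ in the weak$^*$
topology of $B^{**}$, that is, weakly in $B$, for $a\in\F$. Also
$\rho(h_\lambda)\to T$ in the weak operator topology. So, given
$\zeta_1,\ldots,\zeta_m\in\K$, the net
$$
\Bigl(\bigl([h_\lambda,a]\bigr)_{a\in\F},\
\bigl(\rho(h_\lambda)\zeta_i-T\zeta_i\bigr)_{i=1}^m\Bigr)
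$$
tends weakly to $0$ in the Banach space $B^{\F}\oplus\K^m$. By Mazur's
theorem it has convex combinations of arbitrarily small norm. The
corresponding convex combinations $h$ of the $h_\lambda$ are self-adjoint,
satisfy $\|h\|\leq\|T\|$, and make all of $\|[h,a]\|$, $a\in\F$, and
$\|\rho(h)\zeta_i-T\zeta_i\|$, $1\leq i\leq m$, as small as we wish. This
is the assertion.
\end{pf}

Theorems \ref{L}, \ref{U}, and \ref{C} together prove Theorem \ref{T}.

\small
\begin{thebibliography}{99}
\bibitem{AP} C.A. Akemann and G.K. Pedersen, Ideal perturbations of
elements in $C^*$-algebras, Math. Scand. 41 (1977), 117--139.
\bibitem{Arv} W. Arveson, Notes on extensions of $C^*$-algebras, Duke
Math. J. 44 (1977), 329--355.
\bibitem{Br} O. Bratteli, Inductive limits of finite-dimensional
$C^*$-algebras, Trans. Amer. Math. Soc. 171 (1972), 195--234.
\bibitem{Fa1} I. Farah, A new bicommutant theorem, Pacific J. Math. 288
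(2017), 69--85; arXiv:1603.02105.
\bibitem{Fa} I. Farah, {\em Combinatorial set theory of $C^*$-algebras},
Springer, 2019.
\bibitem{FKK} H. Futamura, N. Kataoka, and A. Kishimoto, Homogeneity of
the pure state space for separable $C^*$-algebras, Internat. J. Math. 12
(2001), 813--845. Numbering as in arXiv:math/0104257.
\bibitem{GH} L. Ge and D. Hadwin, Ultraproducts of $C^*$-algebras, Oper.
Theory Adv. Appl. 127 (2001), 305--326.
\bibitem{Haa0} U. Haagerup, All nuclear $C^*$-algebras are amenable,
Invent. Math. 74 (1983), 305--319.
\bibitem{Haa1} U. Haagerup, The Grothendieck inequality for bilinear
forms on $C^*$-algebras, Adv. in Math. 56 (1985), 93--116.
\bibitem{KOS} A. Kishimoto, N. Ozawa, and S. Sakai, Homogeneity of the
pure state space of a separable $C^*$-algebra, Canad. Math. Bull. 46
(2003), 365--372. Numbering as in arXiv:math/0110152.
\bibitem{MS} A. Mazhar and J. Shapiro, The $\mathbb{Z}_2$-index of a pair
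of pure states and the topology of interacting 1D superconductors,
arXiv:2608.28796.
\bibitem{Ped} G.K. Pedersen, {\em $C^*$-algebras and their automorphism
groups}, Academic Press, 1979.
\bibitem{Pow} R.T. Powers, Representations of uniformly hyperfinite
algebras and their associated von Neumann rings, Ann. of Math. 86 (1967),
138--171.
\bibitem{Xie} Y. Xie, What the machine invented: mining new mathematical
instruments from OpenAI's October 2026 release of AI-generated
mathematics, arXiv:2610.17090.
\end{thebibliography}
\end{document}
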